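\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmm}{Main Theorem}
\newtheorem*{hypA}{Hypothesis A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rb}{\overline\rho}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
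\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Higher congruence companion forms with one or two auxiliary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $p$-ordinary Hilbert newform whose Galois representation has large image and splits modulo $p^n$ above $p$. Adibhatla and Manoharmayum constructed a companion newform modulo $p^n$, adding a prime to the level for each of the $d$ dimensions of a Selmer group. We show that one prime suffices when the residue field has more than $2^{d-1}$ elements, and that this prime cannot in general be omitted. We also show that two primes suffice for every $d$, under much weaker local hypotheses and without enlarging the coefficients.
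\end{abstract}
\maketitle

\section{Introduction}

Fix a totally real field $F$ and an odd prime $p$, and write $\chi$ for the $p$-adic cyclotomic character. Let $f$ be a Hilbert newform over $F$ of parallel weight $k\ge2$ and character $\psi$, and let $\fn$ be the prime-to-$p$ part of its level. A prime above $p$ of the Hecke field, with completed integer ring $\CO_f$ and residue field $\F$, gives a representation $\rho_f:G_F\to GL_2(\CO_f)$ of determinant $\psi\chi^{k-1}$. Put $W=W(\F)$ and $\rho_{f,n}=\rho_f\bmod p^n$. A bar denotes reduction to the residue field.

We call $f$ \emph{$p$-ordinary} if for every $\fp\mid p$
\[
\rho_f|_{G_\fp}\sim\mat{\chi^{k-1}\psi_{1\fp}}{*}{0}{\psi_{2\fp}}
\]
with $\psi_{1\fp},\psi_{2\fp}$ unramified. The first basis vector spans the \emph{ordinary line}, and we put $\theta_\fp=\chi^{k-1}\psi_{1\fp}/\psi_{2\fp}$. We say that $f$ \emph{splits mod $p^n$} if each of these extensions splits modulo $p^n$. We say that $f$ is \emph{special} at $v\nmid p$ if $\rho_f(I_v)$ is infinite.

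A \emph{weak companion} of $f$ mod $p^n$ is a $p$-ordinary newform $g$ with $\rho_f\cong\rho_g\otimes\chi^{k-1}$ over $\CO/p^n$, where $\CO$ contains the coefficients of both forms. We call $g$ a \emph{companion} if, in addition, the ordinary lines of $f$ and $g$ are complementary at each $\fp\mid p$. This is automatic when $\overline\chi^{k-1}$ is ramified at every $\fp$. A form that has a companion evidently splits mod $p^n$.

Modulo $p$, the converse is due to Gross \cite{Gr} over $\Q$ and to Gee \cite{Ge} over totally real fields. Adibhatla and Manoharmayum \cite{AM} constructed companions modulo $p^n$. They assume (GC1) and (GC2) below, that $p$ is unramified in $F$, that the level is squarefree, and two local conditions (LC1) and (LC2). They use the lifting method of Ramakrishna and Taylor \cite{Ra2,Ta}, which adds one prime to the level for each dimension of a Selmer group. Later lifting theorems for mod $p^n$ representations \cite{CP,KR,FKP} (see also \cite{NP}) relax the hypotheses on the coefficients, the image and the local behaviour. To our knowledge they give no absolute bound on the number of new primes. No new primes are needed for a congruence modulo the maximal ideal \cite{EGPZ}, but that method does not control the lift modulo $p^n$.

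\begin{thmm}
Let $F$ be totally real, $p$ odd and $n\ge2$. Let $f$ be a $p$-ordinary Hilbert newform of any level, of weight $k\ge2$ and character $\psi$. Assume:
\begin{enumerate}
\item[(GC1)] $\rho_{f,n}$ takes values in $GL_2(W/p^n)$.
\item[(GC2)] The image of $\rb_f$ contains $SL_2(\F)$. If $p=3$, the image of $\rho_{f,n}$ contains $\smat1101$.
\end{enumerate}
If $|\F|\le5$, assume also that $\overline\theta_\fp\ne1$ for all $\fp\mid p$. Let $k'\ge2$ be any integer with $k+k'\equiv2\bmod(p-1)p^{n-1}$. Then $f$ splits mod $p^n$ if and only if it has a companion $g$ mod $p^n$ of weight $k'$ and character $\psi$. In that case the level of $g$ can be controlled as follows.
\begin{enumerate}
\item[(a)] Suppose that $\overline\theta_\fp\ne1,\overline\chi^{-1}$ for all $\fp\mid p$, and that $\rb_f|_{G_v}$ is not scalar at any $v$ where $f$ is special. Let $d$ be the dimension of the mod $p$ Selmer group of the companion problem, defined in \S\ref{ss:modular}. If $2^{d-1}<|\F|$, then for every $\fq$ in a set of primes of positive density there is such a $g$ of level dividing $\fn\fq$.
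\item[(b)] Suppose only that $\theta_\fp\not\equiv1,\chi^{-1}\bmod p^n$ for all $\fp\mid p$. Then there is such a $g$, with $\rho_g$ defined over $W$, of level dividing $\fn\fq_1\fq_2$ for two primes $\fq_1,\fq_2$. Without this supposition the same holds with four primes.
\end{enumerate}
Finally, part \textup{(a)} is optimal:
\begin{enumerate}
\item[(c)] For every $p\ge5$ and $n\ge2$ there is a weight $2$ newform $f$ over $\Q$ which satisfies all the hypotheses of \textup{(a)}, splits mod $p^n$, and has the following property. Every weak companion of $f$ mod $p^n$, of any weight, character and coefficient field, has level divisible by a prime not dividing $p\fn$.
\end{enumerate}
\end{thmm}

The hypotheses of \cite{AM} imply all the local conditions above. In that setting two primes therefore always suffice, and one suffices if $2^{d-1}<|\F|$. We have not been able to decide whether one prime suffices for every $d$.

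The proof does not annihilate the Selmer group. Allowing ramification $t$ at a new prime changes the equations $R(x)=0$ of a deformation ring into
\[
R(x)+tA(x)+t^2H(x,t)=0.
\]
Chebotarev's theorem lets us prescribe the whole function $A$, so one prime can move the entire Jacobian matrix. We cannot prescribe $H$, which resembles the spin of a prime ideal \cite{FIMR}. For (a) we choose $A$ by Noether normalisation, so that the equations are soluble whatever $H$ is. For (b) we cancel $H$ with a second prime. This is a second-order version of the use of pairs of primes in \cite{Ra1,KLR}. Auxiliary primes with unipotent Frobenius already appear in \cite{Ta,AM}, and Lemma \ref{newton} is a quantitative form of the relative deformation argument of \cite{FKP}.

Section 2 collects the tools. Section 3 proves a general lifting theorem and deduces (a) and (b). Section 4 proves (c).

\section{Toolkit}

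Until \S\ref{ss:modular}, $\F$ is any finite field of odd characteristic $p$ and $n\ge1$. We fix a totally odd character $\e:G_F\to W^\times$ and a representation $\rho_n:G_F\to GL_2(W/p^n)$ of determinant $\e$, with reduction $\rb$. Both are unramified outside a finite set $S$ containing the places above $p$ and $\infty$. Put $U=\smat1101$. We assume the following.

\begin{hypA}
The image of $\rb$ contains $SL_2(\F)$. If $p=3$, then $n\ge2$ and the image of $\rho_n$ contains $U$.
\end{hypA}

All lifts have determinant $\e$. Given a lift to a ring $B$, we write $\ad_B$ for the trace zero matrices over $B$ with the adjoint action. We put $\ad=\ad_\F$ and $M^*=\Hom(M,\mu_{p^\infty})$. For a finite set of places $\Sigma$, $G_\Sigma$ is the Galois group of the maximal extension of $F$ unramified outside $\Sigma$. We use Poitou--Tate duality and the Greenberg--Wiles formula as in \cite[Chapter VIII]{NSW}. By \emph{reciprocity} we mean that the local Tate pairings $\langle\ ,\ \rangle_v$ of two global classes sum to zero.

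\subsection{Families of local lifts}

Local deformation rings may be singular, but for (b) we only need smoothness near $\rho_n$. Put $d_v=3+[F_v:\Q_p]$ if $v\mid p$, and $d_v=3$ for other finite $v$.

\begin{df}
A \emph{family} for $\rho_n$ at $v$ is a continuous representation $\br$ of $G_v$, of determinant $\e$, over a power series ring $W[[y]]$ in $d_v$ variables, with the following properties.
\begin{enumerate}
\item[(i)] $\br(0)$ lifts $\rho_n|_{G_v}$, and $\br\equiv\br(0)\bmod p^{n-1}$.
\item[(ii)] The cocycles $c_i(y)=p^{1-n}(\partial\br/\partial y_i)\br^{-1}$ are linearly independent modulo $(p,y)$.
\item[(iii)] The set of \emph{members} $\br(y)$, $y\in(pW)^{d_v}$, is stable under conjugation by $1+p^nM_2(W)$.
\end{enumerate}
For a member $r=\br(y)$, let $Z(r)$ be the $W$-span of the $c_i(y)$.
\end{df}

For $j\ge n$ and $y'\in W^{d_v}$, Taylor's formula gives
\begin{equation}\label{taylor}
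\br(y+p^{j-n+1}y')\equiv\Bigl(1+p^j\sum y_i'c_i(y)\Bigr)\br(y)\pmod{p^{2j-n+1}}.
\end{equation}
By (ii), two members agree mod $p^j$ exactly when their parameters agree mod $p^{j-n+1}$. So the members congruent to $r$ mod $p^j$ reduce, mod $p^{2j-n+1}$, precisely to $(1+p^jZ(r))r$. Also $Z(r)\bmod p^i$ depends only on $r\bmod p^{n+i-1}$. Using (iii) and letting $j\to\infty$, we see that $Z(r)$ contains the coboundaries and is compatible with conjugation by $1+p^nM_2(W)$. For $n'\ge n$, the members congruent to $r$ mod $p^{n'}$ form a family for $r\bmod p^{n'}$.

\begin{example}\label{smooth}
A \emph{smooth condition} is a closed subfunctor of the lifting functor of $\rb|_{G_v}$ which is stable under strict equivalence and formally smooth of relative dimension $d_v$. If it contains $\rho_n|_{G_v}$, centre its coordinates at a lift of $\rho_n|_{G_v}$ to $W$ and multiply them by $p^{n-1}$. We call the resulting family \emph{smooth}. For instance, if $v\nmid p$ and $\rho_n(I_v)$ has order prime to $p$, the lifts trivial on $I_v\cap\ker\rb$ form such a condition \cite[Example 2.2]{AM}.
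\end{example}

In the next two examples $\rho_n|_{G_v}$ is not scalar. Let $m<n$ be maximal such that it is scalar mod $p^m$, and put $\nu=\smat{1}{0}{p^{n-1-m}y_0}{1}$.

\begin{example}[Special family]\label{special}
Let $v\nmid p$ and $\rho_n|_{G_v}=\lambda\otimes\smat\chi b01$, where $\lambda$ is $W$-valued and $\lambda^2\chi=\e$. By Kummer theory $b$ lifts to $Z^1(G_v,W(1))$, which is free on two generators $b_1,b_2$. Take
\[
\br=\lambda\otimes\nu\mat{\chi}{b+p^{n-1}(y_1b_1+y_2b_2)}{0}{1}\nu^{-1}.
\]
\end{example}

\begin{example}[Ordinary family]\label{ordinary}
Let $v\mid p$ and $\rho_n|_{G_v}=\eta_1\oplus\eta_2\bmod p^n$, where the $\eta_i$ are $W$-valued and $\eta_1\eta_2=\e$. Assume $\eta=\eta_1/\eta_2\not\equiv1,\chi\bmod p^n$. Let $\alpha$ be the unramified character with $\alpha(\Frob_v)=1+p^{n-1}y_1$.

By local duality, $H^2(G_v,W[[y_1]](\eta\alpha^2))=W[[y_1]]/p^{m'}$, where $m'<n$ is maximal with $\eta\equiv\chi\bmod p^{m'}$. This module has no $y_1$-torsion. Hence a basis of $Z^1(G_v,W(\eta))$, which has rank $d_v-2$, lifts to cocycles $b_2,\dots,b_{d_v-1}$ with values in $W[[y_1]](\eta\alpha^2)$. Take
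\[
\br=\eta_2\alpha^{-1}\otimes\nu\mat{\eta\alpha^2}{p^{n-1}\sum y_ib_i}{0}{1}\nu^{-1}.
\]
For each $y_1\in pW$ the $b_i$ specialise to a basis of the cocycles, since the rank is unchanged and they are independent mod $p$.
\end{example}

In both examples (i) follows from the choice of $m$. The cocycle $c_0(0)$ is non-zero mod $p$ and has zero upper right entry. In Example \ref{ordinary} it is strictly lower triangular, while $c_1(0)$ is diagonal. This gives (ii). For (iii), factor an element of $1+p^nM_2(W)$ as a lower unipotent matrix times an upper triangular one. These families are smooth if $m=0$ and, in Example \ref{ordinary}, $m'=0$: the smooth condition is given by the same formula with $n=1$ (compare \cite[\S2.1]{AM}).

\begin{lem}\label{away}
Let $v\nmid p$ and $n\ge2$, and let $\CO$ be a finite totally ramified extension of $W$. Suppose $r:G_v\to GL_2(\CO)$ has determinant $\e$ and reduces to $\rho_n|_{G_v}$ mod $p^n$. Then $\rho_n$ has a family at $v$ whose members have conductor at most that of $r$. Unless $r(I_v)$ is infinite and $\rb|_{G_v}$ is scalar, the family is smooth, and the bound holds at all characteristic $0$ points of the smooth condition.
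\end{lem}

\begin{proof}
Suppose first that $r(I_v)$ is infinite and $\rho_n|_{G_v}$ is not scalar. Then $r\sim\lambda\otimes\smat\chi*01$. The character $\lambda$ is $W$-valued because $\lambda^2$ is. Formation of $\Hom_{G_v}(\rho_n,\lambda\bmod p^n)$ commutes with the flat extension $W\to\CO$. So $\rho_n$ has the quotient $\lambda$ already over $W/p^n$, and we use Example \ref{special}.

Otherwise, if $\rho_n(I_v)$ has order prime to $p$, we use Example \ref{smooth}. This covers scalar $\rho_n|_{G_v}$, since $\e(I_v)$ has order prime to $p$.

In the remaining case $r(I_v)$ is finite of order divisible by $p$. A non-trivial element of $p$-power order has eigenvalues $\zeta^{\pm1}$ with $\zeta+\zeta^{-1}\in W+p\CO$. Valuations force $p=3$ and $\zeta^3=1$. Write $G_v=P\rtimes\langle\tau,\Frob_v\rangle$, where $P$ is the maximal prime-to-$3$ subgroup of $I_v$ and $\tau$ generates $I_v/P$. If $P$ acted by two distinct characters, $\rho_n(\tau)$ would be diagonalisable over an unramified extension of $W/p^n$. This is impossible, as $\zeta-1$ has half the valuation of $3$. If $P$ acts absolutely irreducibly, all $H^i(G_v,\ad)$ vanish. The whole lifting functor is then a smooth condition, and its points are conjugate to each other.

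Suppose finally that $P$ acts by scalars. The matrix $\Theta=\rho_n(\tau)$ satisfies $(\Theta-1)^2=-3\Theta$, so it is not scalar mod $3$. Impose the condition that $\tau$ has trace $-1$. Then $\tau$ varies in a smooth conjugacy class of dimension $2$, and Frobenius varies in a torsor under its centraliser in $SL_2$. This is a smooth condition, and its points have the inertial type of $r$.
\end{proof}

\subsection{Admissible primes}

Fix a large integer $e$. Let $\CC$ be the category of finite local $W$-algebras $B$ with residue field $\F$ and $\fm_B^e=0$. Call $\sigma\in G_F$ \emph{admissible} if $\rb(\sigma)=U$ and $\chi(\sigma)\equiv\e(\sigma)\equiv1\bmod p^e$. For such $\sigma$, the lower left entry $\ell_\sigma(c)$ of $c(\sigma)$ depends only on the class $c\in H^1(G_F,\ad)$. A prime $\fq\nmid p$, unramified for $\rb$ and $\e$, is \emph{admissible} if it has an admissible Frobenius element $\Frob_\fq$, which we then fix.

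Let $\fq$ be admissible. Let $\tau_\fq$ generate the $p$-part of tame inertia, normalised by a primitive $p^e$-th root of unity chosen independently of $\fq$. If $\rho$ lifts $\rb|_{G_\fq}$ to $B$ or to $B[x]/(x^2)$, with $B\in\CC$, then $\rho(\tau_\fq)^{p^e}=1$. So $\rho$ is just a commuting pair $\Phi=\rho(\Frob_\fq)$, $\rho(\tau_\fq)$. Put $\Phi_0=\Phi-\frac12\tr\Phi$ and $D(\Phi)=-\det\Phi_0$. The centraliser of $\Phi$ has basis $1,\Phi_0$, and therefore
\[
\rho(\tau_\fq)=\sqrt{1+t^2D(\Phi)}+t\Phi_0
\]
for a unique $t$ in the maximal ideal. Write $D_\fq(\rho)=D(\Phi)$ and $t_\fq(\rho)=t$. Since $\Phi$ (of given determinant) and $t$ are arbitrary, the lifting functor is formally smooth on $\CC$. A lift is unramified when $t_\fq=0$. It satisfies the smooth condition of Example \ref{special} when $D_\fq=0$.

Differentiating along $(1+xc)\rho$ gives a surjection $(D'_\fq,t'_\fq):H^1(G_\fq,\ad_B)\to B^2$. For $B=\F$ it is bijective, and $D'_\fq=\ell_{\Frob_\fq}$. In particular, an unramified class in $H^1(G_\fq,\ad^*)$ which is orthogonal to all multiples of a ramified class is zero. If $\rho$ and $\varphi\in H^1(G_\fq,\ad_B^*)$ are unramified, then, up to a universal sign,
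\begin{equation}\label{pairing}
\langle c,\varphi\rangle_\fq=\varphi(\Frob_\fq)\bigl(t'_\fq(c)\Phi_0\bigr).
\end{equation}

Let $G'$ be the closed commutator subgroup of $G_F$. The $SL_2(\F)$-module $\ad$ is absolutely irreducible and its traces generate $\F$. Hence $\F_p[SL_2(\F)]\to\End_\F(\ad)$ is onto.

\begin{lem}\label{detect}
Let $\rho$ be a lift of $\rho_n$ to $W/p^j$. Then $\rho(G')=SL_2(W/p^j)$. If $E\subset H^1(G_F,\ad)$ is finite-dimensional, the forms $\ell_\sigma|_E$ with $\sigma\in G'$ and $\rho(\sigma)=U$ make up an affine subspace of $E^\vee$ which spans $E^\vee$.
\end{lem}

\begin{proof}
We follow \cite[Proposition 2.7]{AM}. Commutators of unipotent elements with a complex conjugation show that $\rb(G')=SL_2(\F)$. If $j\ge2$, then $\rho(G')$ contains an element which is trivial mod $p$ but not mod $p^2$. For $p\ge5$ take the $p$-th power of a lift of $U$, and for $p=3$ take a commutator with a lift of $U^3$. Irreducibility of $\ad$ gives the whole first congruence layer, and $p$-th powers give the others.

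The image of $G'\cap\ker\rho$ in $\Hom_\F(E,\ad)$ is $G'$-stable, hence an $\F$-subspace. So the $\ell_\sigma$ form an affine subspace. Suppose they all kill $c$. Then $c(G'\cap\ker\rho)$ is a proper submodule of $\ad$, so it is zero. Thus $c|_{G'}$ comes from $SL_2(W/p^j)$. It is trivial on $\langle U\rangle$, because $(U-1)\ad$ consists of the upper triangular matrices in $\ad$. If $j\ge2$, then $c$ kills $U^{p^{j-1}}$, and hence the whole last congruence layer. We thereby reduce to $j=1$. Now $H^1(SL_2(\F),\ad)=0$ for $\F\ne\F_5$ \cite[Lemma 2.48]{DDT}, and $\langle U\rangle$ is a Sylow subgroup when $\F=\F_5$. So $c|_{G'}=0$. As $\ad^{G'}=0$, we get $c=0$.
\end{proof}

Call a lift $\rho_B$ of $\rb$ to $B\in\CC$ \emph{full} if the induced map $\Hom_W(B,\F[x]/(x^2))\to H^1(G_F,\ad)$ on tangent vectors is injective.

\begin{lem}\label{generate}
If $\rho_B$ is full, every element of $\ad_B$ that is non-zero mod $\fm_B$ generates $\ad_B$ over $\Z[G_F]$.
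\end{lem}

\begin{proof}
The image of $\Z[G_F]$ in $\End_B(\ad_B)$ surjects onto $M_3(\F)$. Lifting matrix units, we find a basis in which it is $M_3(B_0)$ for a $W$-subalgebra $B_0\subset B$. If $B_0\ne B$, some surjection $B\to\F[x]/(x^2)$ sends $B_0$ into $\F$. The corresponding non-zero class in $H^1(G_F,\ad)$ dies in $H^1(G_F,\End_\F(\ad))$. This is impossible, because $\ad$ is the direct summand of $\End_\F(\ad)$ consisting of the endomorphisms that are skew for the trace form.
\end{proof}

For a finite set $\Sigma\supset S$, let $K_\Sigma$ be the finite extension of $F$ cut out by $\chi$ and $\e$ mod $p^e$ and by all lifts of $\rb$ to rings in $\CC$ that are unramified outside $\Sigma$.

\begin{prop}\label{oneprime}
Let $\rho_B$ be full and unramified outside $\Sigma$, and let $\sigma$ be admissible. Among the primes $\fq\notin\Sigma$ with $\Frob_\fq=\sigma$ on $K_\Sigma$, either of the following can be arranged on a set of positive density.
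\begin{enumerate}
\item[(a)] For local classes $c$ with $t'_\fq(c)=1$, the character $\varphi\mapsto\langle c,\varphi\rangle_\fq$ of $H^1(G_\Sigma,\ad_B^*)$ is any prescribed one.
\item[(b)] There is $c\in H^1(G_{\Sigma\cup\{\fq\}},\ad_B)$ with $t'_\fq(c)=1$ and with any prescribed restrictions at the places of $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $K=K_\Sigma$ and $K_0=F(\rb,\mu_p)$. We first show that $H^1(\Gal(K/F),\ad^*)=0$. The $p$-group $\Gal(K/K_0)$ has a $G_F$-stable filtration whose quotients are trivial or isomorphic to $\ad$. None of them is isomorphic to $\ad^*=\ad(1)$: an $SL_2(\F)$-automorphism of $\ad$ is a scalar, and $\overline\chi\ne1$. It remains to treat $\Gal(K_0/F)$, which contains $SL_2(\F)$ as a normal subgroup of index prime to $p$. Only $\F=\F_5$ needs an argument. There a complex conjugation has image in $\F_5^\times SL_2(\F_5)$, so it acts on $H^1(SL_2(\F_5),\ad(1))$ by $-1$, and there are no invariants.

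By d\'evissage, $H^1(\Gal(K/F),\ad_B^*)=0$. Let $\Phi=\rho_B(\sigma)$. If $\varphi\in H^1(G_\Sigma,\ad_B^*)$ and $\varphi(G_K)$ kills $\Phi_0$, then $\varphi|_{G_K}=0$ by Lemma \ref{generate}, so $\varphi=0$. Thus every character of $H^1(G_\Sigma,\ad_B^*)$ has the form $\varphi\mapsto\varphi(\gamma)(\Phi_0)$ with $\gamma\in G_K$. Since $\varphi(\gamma\sigma)=\varphi(\gamma)+\varphi(\sigma)$, part (a) follows from \eqref{pairing} and Chebotarev's theorem. For (b), given local classes $z_v$, prescribe the character $-\sum_{v\in\Sigma}\langle z_v,\cdot\rangle_v$ and apply Poitou--Tate duality.
\end{proof}

By part (a) we can fix a finite set $Q$ of admissible primes outside $S$ such that
\begin{equation}\label{Q}
H^1(G_S,\ad^*)\longrightarrow\bigoplus_{\fq\in Q}H^1(G_\fq,\ad^*)\quad\text{is injective.}
\end{equation}
We write $t_Q=(t_\fq)_{\fq\in Q}$. Like Taylor--Wiles primes, the primes in $Q$ only supply equations $t_Q=0$. They will not divide the final level.

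\begin{lem}\label{lift}
Let $\Sigma$ be the union of $S\cup Q$ with finitely many admissible primes. Let $B'\to B$ be a surjection in $\CC$, and let $\rho$ be a lift of $\rb$ to $B$ unramified outside $\Sigma$. Given lifts $r_v$ of $\rho|_{G_v}$ to $B'$ for the finite $v\in S$, there is a lift of $\rho$ to $B'$, unramified outside $\Sigma$, which at each such $v$ is conjugate to $r_v$ by a matrix reducing to $1$ in $B$.
\end{lem}

\begin{proof}
We may assume that the kernel has length one. By \eqref{Q}, a class in $H^1(G_\Sigma,\ad^*)$ that is trivial on $\Sigma\smallsetminus S$ is zero. By duality, $H^2(G_\Sigma,\ad)$ injects into the sum of the local groups, and $H^1(G_\Sigma,\ad)$ surjects onto $\bigoplus_{v\in S}H^1(G_v,\ad)$. Local lifts exist at every place. So the first fact gives a global lift, and the second lets us adjust it at $S$.
\end{proof}

\subsection{Pairs of primes}

Let $\rho_B$ be a lift of $\rb$ to $B$. A lift of $\rho_B$ to a truncated polynomial ring over $B$ is \emph{constant at $S$} if at each finite $v\in S$ it is conjugate to $\rho_B|_{G_v}$ by a matrix congruent to $1$ modulo the variables. We keep these matrices as part of the data. By Lemma \ref{lift}, such a lift extends, together with its matrices, to any larger truncation in $\CC$.

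\begin{prop}\label{pair}
Let $\rho_B$ be full and unramified outside $\Sigma=S\cup Q$, with $\fm_B^{e-3}=0$. Let $\sigma_1,\sigma_2$ be admissible, and let $a_1,a_2\in B^Q$. There are distinct primes $\fq_1,\fq_2\notin\Sigma$ with $\Frob_{\fq_i}=\sigma_i$ on $K_\Sigma$, and a lift $\tilde\rho$ of $\rho_B$ to $B[t_1,t_2]/(t_1,t_2)^3$, such that:
\begin{enumerate}
\item[(a)] $\tilde\rho$ is constant at $S$ and unramified outside $\Sigma\cup\{\fq_1,\fq_2\}$;
\item[(b)] $t_{\fq_i}(\tilde\rho)\equiv t_i$ and $t_Q(\tilde\rho)\equiv t_Q(\rho_B)+a_1t_1+a_2t_2$ modulo $(t_1,t_2)^2$;
\item[(c)] on setting $t_1=t_2=t$ we have $t_Q(\tilde\rho)=t_Q(\rho_B)+(a_1+a_2)t$ in $B[t]/(t^3)$, and $D_{\fq_i}(\tilde\rho)\equiv D(\rho_B(\sigma_i))\bmod t^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The prime $\fq_2$ will have invariants $(s,h)\in I:=B\times B^Q$ that we cannot control. We prepare a candidate for $\fq_1$ for each possible value. Write $\iota=(s(\iota),h(\iota))$ for elements of $I$, and put $D_i=D(\rho_B(\sigma_i))$.

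By Proposition \ref{oneprime}(b) there are distinct primes $\fr_\iota$, with Frobenius $\sigma_1$ on $K_\Sigma$, and classes $c_\iota\in H^1(G_{\Sigma\cup\{\fr_\iota\}},\ad_B)$ which are trivial at $S$ and satisfy $t'_Q(c_\iota)=a_1$ and $t'_{\fr_\iota}(c_\iota)=1$. Extend $(1+x_\iota c_\iota)\rho_B$ to a lift $\rho_\iota$ over $B[x_\iota]/(x_\iota^3)$, constant at $S$ and unramified outside $\Sigma\cup\{\fr_\iota\}$. Let $s_\iota$ be the coefficient of $x_\iota$ in $D_{\fr_\iota}(\rho_\iota)$, and let $h_\iota$ be that of $x_\iota^2$ in $t_Q(\rho_\iota)$.

Put $B'=B[x_\iota:\iota\in I]/(x_\iota:\iota\in I)^2$ and $\rho'=(1+\sum x_\iota c_\iota)\rho_B$. This lift is full, since the $c_\iota$ are ramified mod $\fm_B$ at distinct new primes. The image of $(c_\iota):G_{K_\Sigma}\to\ad_B^I$ is $G_F$-stable and contains the images of the $\tau_{\fr_\iota}$. By Lemma \ref{generate} it is all of $\ad_B^I$. Multiplying $\sigma_2$ by an element of $G_{K_\Sigma}$, we may therefore assume
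\[
D(\rho'(\sigma_2))=D_2-\sum s(\iota)x_\iota .
\]
Apply Proposition \ref{oneprime}(b) to $\rho'$, $\sigma_2$ and $\Sigma\cup\{\fr_\iota\}_{\iota\in I}$. We get a prime $\fq_2$ and a class $c$ over $B'$, trivial at $S$, with
\[
t'_{\fq_2}(c)=1,\qquad t'_Q(c)=a_2-\sum(h_\iota+h(\iota))x_\iota,\qquad t'_{\fr_\iota}(c)=0,\qquad D'_{\fr_\iota}(c)=-s_\iota .
\]
Let $\rho''=(1+t_2c)\rho'$, a lift to $B'[t_2]/(t_2^2)$. Its reduction modulo all the $x_\iota$ is constant at $S$ and unramified outside $\Sigma\cup\{\fq_2\}$. Extend this reduction to a lift $\rho^\dagger$ over $B[t_2]/(t_2^3)$ with the same properties. Let $s$ be the coefficient of $t_2$ in $D_{\fq_2}(\rho^\dagger)$, and let $h$ be that of $t_2^2$ in $t_Q(\rho^\dagger)$.

Now take $\iota=(s,h)$, $\fq_1=\fr_\iota$ and $t_1=x_\iota$, and set the other $x$'s equal to $0$. The lifts $\rho_\iota$, $\rho^\dagger$ and $\rho''$ agree on their common monomials, as do their conjugating matrices. They define a function $\tilde\rho$ with values in matrices over $B[t_1,t_2]/(t_1,t_2)^3$. The ideals $(t_1)$, $(t_2)$ and $(t_1^2,t_2^2)$ of this ring have zero intersection, so $\tilde\rho$ is a homomorphism and satisfies (a). Parts (b) and (c) follow from
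\begin{gather*}
t_Q(\tilde\rho)=t_Q(\rho_B)+a_1t_1+a_2t_2+h_\iota t_1^2-(h_\iota+h)t_1t_2+ht_2^2,\\
D_{\fq_1}(\tilde\rho)\equiv D_1+s_\iota(t_1-t_2),\qquad D_{\fq_2}(\tilde\rho)\equiv D_2+s(t_2-t_1)\pmod{(t_1,t_2)^2}.\qedhere
\end{gather*}
\end{proof}

\begin{cor}\label{prescribe}
Let $e\ge3n+3$, and for each finite $v\in S$ let $r_v$ be a lift of $\rho_n|_{G_v}$ to $W$. There are admissible $\fq_1,\fq_2\notin S$ and a lift of $\rho_n$ to $W/p^{3n}$, unramified outside $S\cup\{\fq_1,\fq_2\}$, which is conjugate to each $r_v$ by a matrix congruent to $1$ mod $p^n$, and which has $D_{\fq_i}\equiv0$ and $t_{\fq_i}\equiv p^n\bmod p^{2n}$. Moreover, every class in $H^1(G_S,\ad^*)$ vanishes at $\fq_2$.
\end{cor}

\begin{proof}
Lemma \ref{lift} gives a lift $\rho_B$ to $B=W/p^{3n}$ with the required behaviour at $S$. Write $t_Q(\rho_B)=p^na$. Apply Proposition \ref{pair} with $\rho_B(\sigma_i)=U$, $a_1=-a$ and $a_2=0$, and put $t_1=t_2=p^n$. The mod $p$ class defined by $\partial/\partial t_2$ is trivial at $S$, and outside $S$ it is ramified exactly at $\fq_2$. Reciprocity gives the last assertion.
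\end{proof}

\section{Constructing characteristic $0$ lifts with few new primes}

\subsection{The lifting theorem}

Fix a family for $\rho_n$ at each finite $v\in S$, and call this collection $\CD$. A lift $\rho$ of $\rho_n$ to $W/p^j$, or to $W$, is \emph{of type $\CD$} if it is unramified outside $S$ and at each finite $v\in S$ is the reduction of a member $r_v$.

For $n+i-1\le j$, let $\Sel_i\subset H^1(G_S,\ad_{W/p^i})$ be the Selmer group of $\rho$ whose local conditions $L_{v,i}$ are the images of the $Z(r_v)$. Let $\Sel_i^\perp$ be the dual Selmer group. The group $\Sel_1$ does not depend on $\rho$, and we put $d=\dim_\F\Sel_1$. Since $Z(r_v)$ contains the coboundaries and has a basis that is independent mod $p$, we have
\[
|L_{v,i}|=|W/p^i|^{d_v-3}\,|H^0(G_v,\ad_{W/p^i})|.
\]
As $\rho$ is totally odd, the Greenberg--Wiles formula gives $|\Sel_i|=|\Sel_i^\perp|$. The same two properties of $Z(r_v)$, with $H^0(G_F,\ad)=0$, give an exact sequence
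\begin{equation}\label{exact}
0\longrightarrow\Sel_i\xrightarrow{\ p\ }\Sel_{i+1}\longrightarrow\Sel_1 .
\end{equation}
It remains exact if we allow arbitrary ramification at further primes.

\begin{lem}\label{newton}
Let $i\ge0$ and $j\ge n+2i$. Suppose $\rho$ is of type $\CD$ over $W/p^j$ and $\Sel_{i+1}\to\Sel_1$ is zero. Then $\rho_n$ has a lift of type $\CD$ to $W$.
\end{lem}

\begin{proof}
Add to $S$ a set satisfying \eqref{Q}, with the unramified families. This changes no Selmer group, and it makes $H^2(G_S,\ad)$ inject into the local groups. So $\rho$ lifts to a representation $\tilde\rho$ of $G_S$ over $W/p^{j+1}$. Put $h=j-i\ge n+i$ and write $r_v\equiv(1+p^hz_v)\tilde\rho$. Here $z_v$ is a cocycle with values in $\ad_{W/p^{i+1}}$ which vanishes mod $p^i$.

By hypothesis $|\Sel_{i+1}|=|\Sel_i|$, so the injection $\Sel_i^\perp\to\Sel_{i+1}^\perp$ is bijective. Hence $(z_v)$ is orthogonal to $\Sel_{i+1}^\perp$. By Poitou--Tate duality there is a global cocycle $c$ with $c|_{G_v}-z_v\in Z(r_v)\bmod p^{i+1}$ for all $v$. Since $2h-n+1\ge j+1$, \eqref{taylor} shows that $(1+p^hc)\tilde\rho$ is of type $\CD$. It agrees with $\rho$ mod $p^h$, so it has the same $\Sel_{i+1}$. Iterate and pass to the limit.
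\end{proof}

The next lemma is the usual step in Ramakrishna's method.

\begin{lem}\label{step}
If $d>0$, there is an admissible $\fq\notin S$ with $\rho_n(\Frob_\fq)=U$ such that adding the special family at $\fq$ lowers $d$ by one. Given $\varphi\in H^1(G_S,\ad^*)\smallsetminus\Sel_1^\perp$, we may require that $\varphi$ vanishes at $\fq$.
\end{lem}

\begin{proof}
Take non-zero $c\in\Sel_1$ and $\varphi'\in\Sel_1^\perp$. Lemma \ref{detect} and Proposition \ref{oneprime}(a) give $\fq$ with $D'_\fq(c)\ne0$, $\varphi'|_{G_\fq}\ne0$ and $\varphi|_{G_\fq}=0$. By reciprocity with $\varphi'$, the new Selmer classes are unramified at $\fq$. So the new Selmer group is $\Sel_1\cap\ker D'_\fq$.
\end{proof}

The size of $\F$ enters only through the following form of Noether normalisation.

\begin{lem}\label{noether}
Let $E$ be an $\F$-vector space of dimension $r+1$, where $2^r<|\F|$. Let $w_1,\dots,w_r$ be polynomials of degree at most $2$ on $E$, and let $\mathcal L\subset E^\vee$ be an affine subspace spanning $E^\vee$. There are $\ell\in\mathcal L$ and $m_1,\dots,m_r\in E^\vee$ such that
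\[
(\ell,\,w_1+m_1,\,\dots,\,w_r+m_r):E\longrightarrow\mathbb A^{r+1}
\]
is a finite, and hence surjective, morphism.
\end{lem}

\begin{proof}
Let $\Gamma\subset\mathbb P^{2r+1}$ be the closure of the graph $\{(X,z):z_i=w_i(X)\}$ over $\overline\F$. It has degree at most $2^r$, and its part at infinity has pure dimension $r$. We cut this part successively by $\ell(X)=0$ and by $z_i+m_i(X)=0$ for $i=1,\dots,r$, lowering the dimension each time.

At each stage there are at most $2^r$ components, by B\'ezout's theorem. None of the initial components lies in $\{X=0\}\cong\mathbb P^{r-1}$. When we come to $z_i+m_i$, the components have dimension $r-i$. None of them lies in $\{X=z_i=0\}$, for it would then lie in $\{X=z_1=\dots=z_i=0\}\cong\mathbb P^{r-i-1}$. So at every stage, the forms that vanish on a given component make up a proper affine subspace, possibly empty, of the available forms. Fewer than $|\F|$ such subspaces cannot cover an affine space over $\F$, so a good choice exists.

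After $r+1$ cuts nothing is left. Thus the centre of the linear projection $(\ell,z_i+m_i)$ misses $\Gamma$, and the projection is finite.
\end{proof}

\begin{thm}\label{lifting}
Let $\rho_n$ satisfy Hypothesis A, and let $\CD$ be as above.
\begin{enumerate}
\item[(a)] Suppose that the families are smooth and that $2^{d-1}<|\F|$. For each $\fq$ in a set of primes of positive density there are a finite extension $\CO$ of $W$ and a representation $\rho:G_F\to GL_2(\CO)$ with $\rho\equiv\rho_n\bmod p^n$. It satisfies the smooth conditions at $S$, is unramified outside $S\cup\{\fq\}$, and is unipotent on $I_\fq$.
\item[(b)] In every case there are primes $\fq_1,\fq_2\notin S$ and a lift of $\rho_n$ to $W$ which is a member of the family at each finite $v\in S$, is unramified outside $S\cup\{\fq_1,\fq_2\}$, and is unipotent on each $I_{\fq_i}$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\rho_n$ has lifts of type $\CD$ modulo every power of $p$, then by compactness it has one over $W$, and we are done. Otherwise replace $\rho_n$ by a lift of type $\CD$ with $n$ maximal, and shrink the families accordingly. This does not change $d$. Take $e=3n+5$, choose $Q$ as in \eqref{Q}, and put $N=|Q|$. Let $H$ be the group defined like $\Sel_1$, but with no condition at $Q$. Its dual Selmer group vanishes, so $\dim H=N$.

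\medskip\noindent\emph{Part (a): the equations.}
Consider the universal deformation ring with the smooth conditions at $S$ and no condition at $Q$. By Lemma \ref{lift}, its quotient by $\fm^e$ is $B=W[[x_1,\dots,x_N]]/\fm^e$. The universal lift $\rho_B$ is full. Choose the coordinates so that $x=0$ is a lift $\rho$ of $\rho_n$. Then
\[
t_Q(\rho_B)=p^na+Jx+w(x)+O(x^3),
\]
with $a\in W^N$, $J\in M_N(W)$ and $w$ quadratic. The kernel of $\overline J$ is $\Sel_1$. By the maximality of $n$, $\overline a$ is not in the image of $\overline J$.

Let $M\in M_N(W)$ and $\sigma\in G'$ with $\rho(\sigma)=U$; both will be chosen below. Take any $\fq$ given by Proposition \ref{oneprime}(b), with a class $c$ that is trivial at $S$ and has $t'_Q(c)=-a+Mx$. By Lemma \ref{lift}, $(1+tc)\rho_B$ extends to $W[[x,t]]/\fm^e$, respecting the conditions at $S$. Allowing ramification at $\fq$ raises the dimension of the tangent space to $N+1$. So this extension is, modulo $\fm^e$, the universal deformation with no condition at $Q\cup\{\fq\}$.

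Let $R$ be the deformation ring with the smooth conditions at $S$, the special condition at $\fq$, and no other ramification. Then $R/\fm^e$ is cut out in $W[[x,t]]/\fm^e$ by the $N+1$ functions $t_Q$ and $D_\fq$. The local conditions defining $R$ are smooth, and its Selmer and dual Selmer groups have equal dimension. So $R$ has a presentation over $W$ with no more relations than generators \cite{Bo}, and is a quotient of $W[[x,t]]$ by $N+1$ elements. Two generating tuples of the same length for an ideal of a local ring differ by an invertible matrix. We may therefore take these relations to be congruent to $t_Q$ and $D_\fq$ modulo $\fm^e$.

Substitute $x=p^nX$ and $t=p^n(1-T)$, and divide by $p^n$. The relations become restricted power series satisfying
\begin{align}
p^{-n}t_Q&\equiv JX+aT+p^n\bigl(w(X)+(1-T)MX+(1-T)^2h\bigr)\pmod{p^{n+1}},\label{eqF}\\
p^{-n}D_\fq&\equiv\ell_\sigma(X)+s(1-T)\pmod p.\notag
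\end{align}
Here $h\in W^N$ and $s\in W$ depend on $\fq$ in a way that we do not control.

\medskip\noindent\emph{Part (a): the solution.}
Put the matrix $(J\ a)$ in Smith normal form. After row operations, and in new linear coordinates $Y_0,\dots,Y_N$, the term $JX+aT$ has components $p^{e_i}Y_i$ for $1\le i\le N$, where $0\le e_i\le\infty$. Divide the $i$-th relation of \eqref{eqF} by $p^{\min(e_i,n)}$.

The relations with $e_i<n$ now reduce mod $p$ to $Y_i=0$. They cut out a subspace $E$ of dimension $r+1$, where $r$ is the number of $i$ with $e_i\ge n$. This subspace lies in $\ker(\overline J\ \overline a)=\Sel_1\times\{0\}$. So $T=0$ on $E$, and $r\le d-1$. On $E$ the remaining relations reduce to
\[
\ell_\sigma(X)+\overline s=0,\qquad w_i(X)+m_i(X)+h_i=0\quad(1\le i\le r).
\]
The polynomials $w_i$ have degree at most $2$ and do not depend on $M$, $\sigma$ or $\fq$. The linear forms $m_i$ can be prescribed freely by the choice of $M$. The $h_i$ are constants.

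Choose $\sigma$ and $M$ by Lemmas \ref{detect} and \ref{noether}. Then, whatever $s$ and $h$ are, the $N+1$ divided relations define a non-empty finite subscheme of $\mathbb A^{N+1}_\F$. Together with $p$, they form a regular sequence in $W\langle X,T\rangle$ at each of its points. So the quotient of $W\langle X,T\rangle$ by these relations is finite, flat and non-zero over $W$. An $\CO$-point of it gives a map $R\to\CO$ with $x\equiv0$ and $t\equiv0\bmod p^n$. This proves (a).

\medskip\noindent\emph{Part (b): the Jacobian.}
If $d\le1$, use Lemma \ref{step} and Lemma \ref{newton} with $i=0$. So assume $d\ge2$, and put $A=W/p^{3n}$. By Lemma \ref{lift}, $\rho_n$ has a lift $\rho$ to $A$ which is unramified outside $S\cup Q$ and is the reduction of a member $r_v$ at each finite $v\in S$.

Let $B=A[x_1,\dots,x_N]/(x)^2$. A basis of $H$ defines a lift of $\rho$ to $B/(px)$. Lemma \ref{lift} extends it to a full lift $\rho_B=(1+\sum x_lc_l)\rho$ in which each $c_l|_{G_v}$ lies in $Z(r_v)\bmod p^{3n}$. Write $t_Q(\rho_B)=p^na+Jx$, with $a$ and $J$ lifted to $W$. As before, $\operatorname{coker}\overline J$ has dimension $d$. The image of $\overline a$ in it is non-zero, since otherwise a substitution $x=p^n\xi$ would give a lift of type $\CD$ mod $p^{n+1}$.

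By Smith normal form there is $M\in M_N(W)$ such that $J_1=J+p^nM$ is non-singular and $p^nJ_1^{-1}$ is integral. Choose an $N\times2$ matrix $b=(b_1\ b_2)$ over $W$ whose columns have sum $-a$ and are independent in $\operatorname{coker}\overline J$. Write
\[
J_1^{-1}b=V\Delta,
\]
where $V$ is integral, $\overline V$ has rank $2$, and $\Delta\in GL_2(W[1/p])$. The equation $J_1V=b\Delta^{-1}$ shows first that $\Delta^{-1}$ is integral, and then that $\Delta^{-1}\equiv0\bmod p$. The columns of $\overline V$ span a plane $\Pi\subset H$. By Lemma \ref{detect}, choose $\sigma_1,\sigma_2\in G'$ with $\rho(\sigma_i)=U$ such that $\ell_{\sigma_1},\ell_{\sigma_2}$ are independent on $\Pi$.

Apply Proposition \ref{pair} with $a_1=b_1+Mx$ and $a_2=b_2$. Let $\rho'$ be the specialisation of $\tilde\rho$ at $x=0$, $t_1=t_2=p^n$. It is a lift of $\rho_n$ to $A$ and is unramified at $Q$. It is the reduction of a member $r'_v$ at each finite $v\in S$, and $D_{\fq_i}(\rho')\equiv0\bmod p^{2n}$.

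Differentiate $\tilde\rho$ at this point in the direction $(\xi,\eta)\in W^N\times W^2$. This gives a cocycle $c(\xi,\eta)$ for $\rho'$, defined mod $p^{2n}$. It lies in $Z(r'_v)$ at each finite $v\in S$, because $\tilde\rho$ is constant at $S$. Moreover
\[
t'_Q(c(\xi,\eta))=J_1\xi+b'\eta,\qquad\text{where } b'\equiv b\bmod p^n .
\]
As $J_1^{-1}(b'-b)$ is integral, we have $J_1^{-1}b'=V'\Delta$ with $V'\equiv V\bmod p$. So the kernel of $(J_1\ b')$ on $W^{N+2}$ is
\[
\mathcal K=\{(-V'u,\Delta^{-1}u):u\in W^2\},
\]
and its reduction mod $p$ is $\Pi\times\{0\}$. By the choice of the $\sigma_i$, the map $(D'_{\fq_1},D'_{\fq_2})$ is an isomorphism from $\mathcal K/p$ to $\F^2$.

\medskip\noindent\emph{Part (b): conclusion.}
Let $\CD'$ be $\CD$ together with the special families at $\fq_1$ and $\fq_2$. By the last paragraph there is $(\xi,\eta)\in\mathcal K$ such that $\rho''=(1+p^{2n}c(\xi,\eta))\rho'$ has $D_{\fq_1}=D_{\fq_2}=0$. By \eqref{taylor}, $\rho''$ is of type $\CD'$ over $W/p^{3n}$. It agrees with $\rho'$ mod $p^{2n}$, so its local conditions mod $p^{n+1}$ at $S$ are given by the $Z(r'_v)$.

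Let $c$ be a class in $\Sel_{n+1}$ for $\rho''$ and $\CD'$. Modulo $p$, the $c(\xi,\eta)$ span the Selmer group with no condition at $Q\cup\{\fq_1,\fq_2\}$. By \eqref{exact} the same is true mod $p^{n+1}$. So $c=c(\xi,\eta)$ for some $(\xi,\eta)$ with $J_1\xi+b'\eta\equiv0\bmod p^{n+1}$. Since $p^nJ_1^{-1}$ is integral, $(\xi,\eta)$ is congruent mod $p$ to an element of $\mathcal K$. Now $D'_{\fq_1}(c)=D'_{\fq_2}(c)=0$ forces $(\xi,\eta)\equiv0\bmod p$. Thus $\Sel_{n+1}\to\Sel_1$ is zero, and Lemma \ref{newton} applies with $i=n$ and $j=3n$.
\end{proof}

\subsection{Modular lifts and proof of parts (a) and (b)}\label{ss:modular}

We need the following consequence of known modularity lifting theorems.

\begin{prop}\label{modular}
Let $\rho:G_F\to GL_2(\CO)$ be continuous and finitely ramified, with determinant $\psi\chi^{k'-1}$, where $\psi$ has finite order and $k'\ge2$. Suppose that at each $\fp\mid p$ it is crystalline and is an extension of an unramified character by an unramified twist of $\chi^{k'-1}$. Suppose that $SL_2(\F)\subset\rb(G_F)\subset GL_2(\F)$, and that a twist of $\rb$ comes from a $p$-ordinary newform. If $|\F|\le5$, suppose that the two characters at each $\fp$ have distinct reductions. Then $\rho\cong\rho_g$ for a $p$-ordinary newform $g$ of weight $k'$ and character $\psi$, whose level is the prime-to-$p$ conductor of $\rho$.
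\end{prop}

\begin{proof}
If $|\F|>5$, then $\rb(G_{F(\zeta_p)})$ is adequate by \cite[Proposition A.2.1]{BLGG}. So $\rho$ is modular by the ordinary automorphy lifting theorem \cite[Theorem 2.4.1]{BLGGT}.

If $|\F|\le5$, the theorem of Skinner and Wiles \cite{SW} applies once $\rb$ has an ordinary modular lift whose unramified quotients have the same reductions as those of $\rho$. Such a lift is obtained by the argument of \cite{Ge}. The main theorem of \cite{EGPZ} gives a potentially Barsotti--Tate lift on the required ordinary components. By Hida theory, $\rb$ comes from a weight $2$ form that is potentially Barsotti--Tate and potentially ordinary above $p$. So the lift is modular by \cite[Theorem 3.5.5]{Ki}. The exceptional case for $p=5$ in these theorems does not occur: complex conjugations map into $PSL_2(\F_5)$, so the field cut out by the projective representation does not contain $\zeta_5$.

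The statement about the level is local-global compatibility.
\end{proof}

\begin{proof}[Proof of the Main Theorem, except part \textup{(c)}]
A form with a companion splits, so suppose that $f$ splits mod $p^n$. No non-trivial $p$-power root of unity lies in $W+p\CO_f$, so (GC1) implies that $\psi$ is $W$-valued. Put $\rho_n=\rho_{f,n}\otimes\chi^{1-k}$ and $\e=\psi\chi^{k'-1}$, and let $S$ be the set of places dividing $p\fn\infty$. Lemma \ref{detect}, applied to $\rho_{f,n}$, gives $\rho_n(G')=SL_2(W/p^n)$. So Hypothesis A holds.

Let $\mu$ be the square root of $\chi^{k+k'-2}$ that is congruent to $1$ mod $p^n$. At $v\mid\fn$ we take the family that Lemma \ref{away} attaches to $\rho_f\otimes\chi^{1-k}\mu$.

At $\fp\mid p$, the representation $\rho_n|_{G_\fp}$ is isomorphic over $\CO_f/p^n$ to $\chi^{k'-1}\psi_{2\fp}\oplus\psi_{1\fp}$. This also holds over $W/p^n$. Indeed, subalgebras of the diagonal matrices over $\CO_f/p^n$ are totally ordered, so one element of the image generates the same algebra as the whole image. Unless it is scalar, this element has the form $a+p^mX$, with $m<n$, $a\in W$, $X\in M_2(W)$ and $\overline X$ not scalar. Then $\overline X$ has distinct eigenvalues in $\F$, and Hensel's lemma diagonalises $X$ over $W$.

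Thus $\rho_n|_{G_\fp}=\eta_1\oplus\eta_2\bmod p^n$, where $\eta_2$ is an unramified $W$-valued lift of $\psi_{1\fp}\bmod p^n$ and $\eta_1=\e/\eta_2$. We may take the second basis vector to span the ordinary line of $f$ modulo the maximal ideal. We have $\eta\equiv\theta_\fp^{-1}\bmod p^n$. If $\theta_\fp\not\equiv1,\chi^{-1}\bmod p^n$, we take the family of Example \ref{ordinary}. Its members are crystalline, because $k'\ge2$ and $\eta\alpha^2\ne\chi$.

This defines $\CD$. \emph{The integer $d$ in the Main Theorem is $\dim_\F\Sel_1$ for this $\CD$.} Under the local hypotheses of (a) all the families are smooth. Theorem \ref{lifting} and Proposition \ref{modular} now give a newform $g$ of the level asserted in (a), or in the first sentence of (b). Its ordinary line at $\fp$ is residually spanned by the first basis vector, so $g$ is a companion.

It remains to treat the case where some $\theta_\fp$ is congruent to $1$ or $\chi^{-1}$ mod $p^n$. Since $|\F|\ge3$, we can choose each $\eta_2$ so that $\eta\not\equiv1,\chi\bmod p^{n+1}$. Apply Corollary \ref{prescribe} with $r_\fp=\eta_1\oplus\eta_2$ and with members of the families at $v\mid\fn$, and reduce mod $p^{n+1}$. The result has a family at every finite place of $S$, and special families at the two new primes. Theorem \ref{lifting}(b) adds two more primes, and we finish as before.
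\end{proof}

\section{The auxiliary prime cannot be omitted}

We prove part (c). Here $F=\Q$, $p\ge5$, $n\ge2$, $W=\Z_p$, $\e=\chi$ and $e=3n+5$. The plan is to build a linear relation that ties the extension class at $p$ to the Frobenius eigenvalues at two primes of the level.

\subsection{A relation among cohomology classes}

By Deuring's theorem there is an elliptic curve over $\F_p$ of trace $2$ whose endomorphism ring is generated by Frobenius. Its $j$-invariant is not $0$ or $1728$, and its canonical lift has split Tate module. Take $j\in\Z$ close enough $p$-adically to the $j$-invariant of this lift. Then the curve
\[
y^2+xy=x^3-\frac{36x+1}{j-1728}
\]
has good ordinary reduction at $p$ with $a_p=\pm2$, and its $p^n$-torsion splits over $\Q_p$. By Hilbert irreducibility we may assume that its mod $p$ representation $\rb$ is surjective. Its $p$-adic representation $\rho^\circ$ then has image $GL_2(\Z_p)$.

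Let $S$ consist of $p$, $\infty$ and the primes of bad reduction. As $j$ is integral, inertia at the bad primes acts through groups of order prime to $p$. Write $\chi_1,\chi_2$ for the characters of $\rho^\circ|_{G_p}$, with $\chi_2$ unramified, and put $\theta=\chi_1/\chi_2$. Since $a_p^2\not\equiv1\bmod p$, we have $\overline\theta\ne1,\overline\chi^{\pm1}$. So in
\[
H^1(G_p,\ad)=H^1(G_p,\overline\theta)\oplus H^1(G_p,\F_p)\oplus H^1(G_p,\overline\theta^{-1})
\]
the two outer summands are lines. Let $\beta$ be the projection to the first, identified with $\F_p$.

\begin{lem}\label{relation}
There are admissible primes $\fr_1,\fr_2\notin S$, with $\rho^\circ(\Frob_{\fr_i})\equiv U\bmod p^e$, such that
\[
\Lambda=\beta-D'_{\fr_1}-D'_{\fr_2}
\]
vanishes on $H^1(G_{S'},\ad)$, where $S'=S\cup\{\fr_1,\fr_2\}$.
\end{lem}

\begin{proof}
We have $H^1(GL_2(\Z/p^e),\ad)=0$ by \cite[Proposition 2.7(b)]{AM}. So the kernel of $\rho^\circ\bmod p^e$ surjects onto $\Hom(H^1(G_S,\ad),\ad)$. Hence there are $\sigma_1,\sigma_2$ with $\rho^\circ(\sigma_i)\equiv U\bmod p^e$ such that $\ell_{\sigma_1}=\beta$ and $\ell_{\sigma_2}=0$ on $H^1(G_S,\ad)$.

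We now argue as in Proposition \ref{pair}, with $B=\F_p$. For $s\in\F_p$ choose distinct primes $\fr(s)$, with Frobenius $\sigma_1$ on $K_S$, and classes $c_s\in H^1(G_{S\cup\{\fr(s)\}},\ad)$ that are trivial at $S$ and ramified at $\fr(s)$. Alter $\sigma_2$ by an element of $G_{K_S}$ so that $\ell_{\sigma_2}(c_s)=-D'_{\fr(s)}(c_s)$ for all $s$. Apply Proposition \ref{oneprime}(b) to $\sigma_2$ and $S\cup\{\fr(s)\}_s$. We obtain a prime $\fr_2$ and a class $c$ that is trivial at $S$ and ramified at $\fr_2$, with $t'_{\fr(s)}(c)=0$ and $D'_{\fr(s)}(c)=-s$ for all $s$.

Take $s=D'_{\fr_2}(c)$ and $\fr_1=\fr(s)$. The space $H^1(G_{S'},\ad)$ is spanned by $H^1(G_S,\ad)$, $c_s$ and $c$, and $\Lambda$ kills each of these.
\end{proof}

By Poitou--Tate duality, $\Lambda=\sum_{v\in S'}\langle\cdot,\varphi\rangle_v$ for some $\varphi\in H^1(G_{S'},\ad^*)$. By reciprocity,
\begin{equation}\label{persist}
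\Lambda=0\ \text{ on } H^1(G_{S'\cup T},\ad)\quad\text{whenever $\varphi$ vanishes at every prime of $T$.}
\end{equation}

\subsection{Proof of part (c)}

\emph{Construction of $f$.} We choose lifts of $\rho^\circ\bmod p^{n-1}$ at the primes of $S'$. At $p$ take
\[
r_p=\chi_2\otimes\mat{\theta}{p^nb}{0}{1},
\]
where $b\in Z^1(G_p,\Z_p(\theta))$ has non-zero class mod $p$. Such a $b$ exists because $H^2(G_p,\overline\theta)=0$. At $\fr_i$ take a special lift with $t_{\fr_i}=p^{n-1}$ and with Frobenius congruent to $U$ mod $p^e$. At the other primes take $\rho^\circ$.

Apply Corollary \ref{prescribe} to $S'$, with $n-1$ in place of $n$. Since $3(n-1)\ge n+1$ and $2(n-1)\ge n$, we obtain primes $\fq_1,\fq_2$ and a lift $\tilde\rho$ to $\Z/p^{n+1}$ with these local restrictions and with $D_{\fq_i}\equiv0\bmod p^n$. The class $\varphi$ vanishes at $\fq_2$. Put $\rho_n=\tilde\rho\bmod p^n$ and write $\rho_n=(1+p^{n-1}c)\rho^\circ$. Then $\Lambda(c)=0$ and $c$ is ramified at $\fq_1$. By reciprocity, $\varphi$ vanishes at $\fq_1$ too.

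Give $\rho_n$ the ordinary family at $p$ with $\eta_i=\chi_i$, the special families at the $\fr_i$ and $\fq_i$, and the families of Example \ref{smooth} at the bad primes. As $\beta$ is non-zero on $L_{p,1}$, the class $\varphi$ does not satisfy the dual Selmer condition at $p$. Repeated use of Lemma \ref{step} therefore kills the Selmer group with primes at which $\varphi$ vanishes. Let $T$ consist of these primes together with $\fq_1$ and $\fq_2$.

Lemma \ref{newton} and Proposition \ref{modular} give a $p$-ordinary newform $f$ of weight $2$, unramified outside $S'\cup T$, with $\rho_f$ defined over $\Z_p$ and $\rho_{f,n}=\rho_n$. It splits mod $p^n$. By the Ramanujan bound it is special at every prime of $\{\fr_1,\fr_2\}\cup T$, and $\rb$ is not scalar at these primes. It is special nowhere else.

The Selmer conditions of its companion problem differ from those just used only at $p$, where the line $H^1(G_p,\overline\theta)$ is replaced by $H^1(G_p,\overline\theta^{-1})$. So $d\le1$, and $f$ satisfies all the hypotheses of (a).

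\medskip\noindent\emph{There is no weak companion unramified outside $S'\cup T$.} Suppose that $g$ is one, with coefficient ring $\CO$ and uniformiser $\varpi$. Twist $\rho_g\otimes\chi$ by a character congruent to $1$ mod $p^n$ so that its determinant becomes $\chi$. After conjugating, we get a representation $\rho'$, unramified outside $S'\cup T$, with
\[
\rho'\equiv(1+p^nc')\tilde\rho\pmod{p^n\varpi},\qquad c'\in H^1(G_{S'\cup T},\ad)\otimes\CO/\varpi .
\]

The matrix $\rho'(\tau_{\fr_i})$ is trivial mod $p$ but not mod $p^n$, so it has infinite order. Hence the Frobenius eigenvalues of $\rho'$ at $\fr_i$ have ratio $\fr_i$, which is congruent to $1$ mod $p^e$. Thus $D_{\fr_i}$ vanishes mod $p^n\varpi$ on both $\rho'$ and $\tilde\rho$, and $D'_{\fr_i}(c')=0$.

As $g$ is ordinary, $\rho'|_{G_p}$ has a quotient character with ramified reduction. That reduction must be $\overline\chi_1$. So, in a basis in which $\tilde\rho|_{G_p}=r_p$, the representation $\rho'|_{G_p}$ stabilises a line spanned by $(y,1)$ with $y\in\varpi\CO$. Since $r_p$ is diagonal mod $p^n$ and $\overline\theta\ne1$, we have $y\in p^n\CO$. Stability of this line mod $p^n\varpi$ says that the sum of $b$ and the upper right entry of $c'$ is a coboundary. Hence $\beta(c')\ne0$.

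Therefore $\Lambda(c')\ne0$, which contradicts \eqref{persist}. This completes the proof of the Main Theorem.\qed

\end{document}
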